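\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\om}{\omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bb}{\mathbf b}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Asymptotics of Gelfand-Zetlin matrix elements\\ for all weights and all fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

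\begin{abstract}
We obtain asymptotic expansions to all orders for the matrix elements of $U(n)$ in Gelfand-Zetlin bases, for regular or singular highest weights and over every face of the Gelfand-Zetlin polytope. When two Lagrangian fibres meet cleanly, the leading term is given by a symplectic formula, even if the fibres are not tori. With no assumption on the intersection, we prove an expansion in powers and logarithms, a uniform Gaussian bound in the classically forbidden region, and a sharp converse in the allowed region.
\end{abstract}

\section{Introduction}

Fix $n\geq2$ and regard $U(k)$, for $k\leq n$, as the upper left block of $U(n)$. Irreducible representations of $U(k)$ restrict to $U(k-1)$ without multiplicities \cite[Th.\,8.1.1]{GW09}. The chain $U(1)\subset\dots\subset U(n)$ therefore splits the irreducible unitary representation $V(\lambda)$ of highest weight $\lambda$ into lines. To label them, call \emph{pattern} a real array $v=(v^{(k)}_j)_{1\leq j\leq k\leq n}$ such that
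\begin{equation}\label{interlace}
v^{(k)}_j\geq v^{(k-1)}_j\geq v^{(k)}_{j+1}\qquad(1\leq j<k\leq n)\,.
\end{equation}
The lines correspond to the integral patterns $\nu$ with \emph{top row} $\nu^{(n)}=\lambda$, and a unit vector $e_\nu$ in each line gives a \emph{Gelfand-Zetlin basis}. The patterns with top row $\lambda$ form the \emph{Gelfand-Zetlin polytope} of $\lambda$. The \emph{face} of $v$ is the set of all patterns, with any top row, having equality in \eqref{interlace} at exactly the same places as $v$.

On the classical side, let $X_\lambda$ be the coadjoint orbit of Hermitian matrices with spectrum $\lambda\in\R^n$, with its symplectic form $\om$ normalized as in \eqref{omega}. Write $A_k$ for the upper left $k\times k$ block of $A$, and $\spec A_k$ for its eigenvalues in non-increasing order. The \emph{Gelfand-Zetlin system} of Guillemin and Sternberg \cite{GS83} is the map $M(A)=(\spec A_k)_{1\leq k\leq n}$, and we set $\Lambda_v=M^{-1}(v)$. By Cho, Kim and Oh \cite{CKO20} and Bouloc, Miranda and Zung \cite{BMZ18}, every fibre $\Lambda_v$ is a connected isotropic submanifold of $X_{v^{(n)}}$. It is a Lagrangian torus over the relative interior of the polytope, but boundary fibres can also be Lagrangian, and need not be tori.

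This paper is about the matrix elements $\la ge_\nu,e_{\nu'}\ra$, for $g\in U(n)$, when $\nu/p\to v$ and $\nu'/p\to w$ with $p\to+\infty$. They were studied by Ioos in \cite{Ioo24}. For a regular top row and interior points $v,w$, he showed that they are $O(p^{-\infty})$ if $g\Lambda_v\cap\Lambda_w$ is empty, and found their leading term if this intersection is transverse. For the weights $(p,0,\dots,0)$, where $X_\lambda$ is a projective space, he also treated boundary points and clean intersections. We remove the restrictions on the weight and on the fibres, and then the hypothesis on $g$.

To state the results, let $v,w$ be patterns with the same top row, let $X$ be the corresponding orbit, and set $N=\dim_\C X$. Define
\begin{equation}\label{rho}
\rho(v)^{(k)}_j=\tfrac12\,\#\{i~|~v^{(k)}_i<v^{(k)}_j\}-\tfrac12\,\#\{i~|~v^{(k)}_i>v^{(k)}_j\}\,.
\end{equation}
The letter $Y$ runs over the connected components of $g\Lambda_v\cap\Lambda_w$. Fix a point $x_0$ of this intersection. For each $Y$, choose a path in $g\Lambda_v$ from $x_0$ to $Y$ and a path in $\Lambda_w$ back to $x_0$, and let $\eta_Y$ be the symplectic area of a disk bounded by this loop. The intersection is \emph{clean} if each $Y$ is a submanifold with $TY=T(g\Lambda_v)\cap T\Lambda_w$.

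Each fibre carries a natural probability density $\sigma_v$, described in Section \ref{fibresec}. Suppose that both fibres are Lagrangian and meet cleanly. Complete a basis $\zeta$ of $T_xY$ into bases $(\zeta,\xi)$ of $T_x(g\Lambda_v)$ and $(\zeta,\xi')$ of $T_x\Lambda_w$ having volume $1$ for $g_*\sigma_v$ and $\sigma_w$. Then
\begin{equation}\label{muY}
\mu_Y(\zeta)=\big|\det\big(\om(\xi_i,\xi'_j)\big)_{i,j}\big|^{-\frac12}
\end{equation}
defines a positive density on $Y$. In the statements below, $z$ is a number of modulus $1$, depending on the patterns, on $g$ and on the basis, but not on $Y$.

\begin{theorem}\label{mainth}
Let $v,w$ be any patterns with the same top row such that $g\Lambda_v$ and $\Lambda_w$ are Lagrangian and have a non-empty clean intersection. There are $\kappa_Y\in\Z/8\Z$, with $\kappa_Y\equiv\dim Y$ modulo $2$, such that
\begin{equation}\label{mainfla}
p^{\frac N2}\la ge_\nu,e_{\nu'}\ra=z\sum_Yp^{\frac{\dim Y}2}\,e^{\frac{\pi}4\ii\,\kappa_Y}\,e^{2\pi\ii\,p\eta_Y}\Big(\int_Y\mu_Y+O(p^{-1})\Big)
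\end{equation}
as $p\to+\infty$ through the reals for which $\nu=pv-\rho(v)$ and $\nu'=pw-\rho(w)$ are integral.

If the intersection is transverse, then \eqref{mainfla} is uniform as $(g,v,w)$ varies in a small neighbourhood, with $v,w$ staying in their faces. The $\kappa_Y$ are constant there if the disks vary continuously.
\end{theorem}

For Lagrangian fibres, transversality holds for almost every $g$, by Sard's theorem. The uniformity then covers all sequences with $\nu/p\to v$ and $\nu'/p\to w$ inside the faces of $v$ and $w$. Over the relative interior of the polytope, the weight of a transverse point is $|\det(\{g_*M_i,M_j\})_{i,j}|^{-1/2}$, where the $M_j$ are the non-constant components of $M$. For a regular top row, this is the formula of \cite[Th.\,1.1]{Ioo24}. Note that \eqref{rho} shifts the lower rows as well as the top row. This changes $p\eta_Y$ by a quantity of order one, and the fibres in \cite{Ioo24} should be read with this shift.

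The simplest new case is $n=3$, with $v=w$ having top row $(1,0,-1)$ and all other entries zero, so that $\Lambda_v\simeq S^3$. If $|g_{33}|=\cos\frac\theta2$ with $0<\theta<\pi$, the matrix element is the normalized Jacobi polynomial $p^{-1}P^{(1,0)}_{p-1}(\cos\theta)$. The fibres meet in two points, each of weight $(2\pi\sin\theta\sin^2\frac\theta2)^{-1/2}$, enclosing an area $\theta/\pi$. Thus \eqref{mainfla} agrees with the classical formula of Darboux.

Our second result holds for fibres of any dimension and to all orders. The integral patterns need not lie in the faces of $v$ and $w$.

\begin{theorem}\label{cleanth}
Let $v,w$ be any patterns with the same top row such that $g\Lambda_v\cap\Lambda_w$ is non-empty and clean. Let $\nu,\nu'$ be integral patterns with the same top row, such that $a=\nu-pv$ and $a'=\nu'-pw$ stay bounded as $p\to+\infty$. Then for every $J\in\N$,
\begin{equation}\label{cleanfla}
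\la ge_\nu,e_{\nu'}\ra=z\,p^{-\frac{\dim\Lambda_v+\dim\Lambda_w}4}\sum_Yp^{\frac{\dim Y}2}e^{2\pi\ii\,p\eta_Y}\Big(\sum_{j<J}b_{Y,j}\,p^{-\frac j2}+O(p^{-\frac J2})\Big)\,,
\end{equation}
where the $b_{Y,j}$ are bounded and depend on $(p,\nu,\nu')$ only through $(a,a')$.

If $\nu,\nu'$ lie in the faces of $v,w$, then only even $j$ occur, and $b_{Y,0}$ is given by \eqref{b0}. In that case $b_{Y,0}\neq0$ whenever $Y$ is a point.
\end{theorem}

The last two results make no assumption on $g$, and thus include all caustics.

\begin{theorem}\label{allth}
Let $(v,w)$ and $(a,a')$ be two pairs of integral patterns, the members of each pair having the same top row, and let $g\in U(n)$. There are integers $q,J\geq1$ and an asymptotic expansion, as $p\in\N$ tends to infinity,
\begin{equation}\label{allfla}
z^{-1}\la ge_{pv+a},e_{pw+a'}\ra\sim\sum_{\zeta}\zeta^p\sum_{\alpha\in\frac1q\N}\ \sum_{j=0}^Jb_{\zeta,\alpha,j}\,p^{-\alpha}(\log p)^j\,,
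\end{equation}
where $\zeta$ runs over the finite set $\{e^{2\pi\ii\,\eta_Y}\}_Y$. If all the coefficients vanish, the matrix element is $O(e^{-cp})$ for some $c>0$.
\end{theorem}

Define the \emph{classically allowed region} by
\[
\mathcal R_{g,\lambda}=\{(v,w)~|~v^{(n)}=w^{(n)}=\lambda\,,\ g\Lambda_v\cap\Lambda_w\neq\emptyset\}\,.
\]

\begin{theorem}\label{unifth}
There are $C,c>0$, depending only on $n$, such that the following holds for every $g\in U(n)$ and every highest weight $\lambda$ with $s:=\lambda_1-\lambda_n>0$.
\begin{enumerate}
\item[(i)] All integral patterns $\nu,\nu'$ with top row $\lambda$ satisfy
\[
|\la ge_\nu,e_{\nu'}\ra|\leq C\exp\Big(-\frac cs\,\dist\big((\nu,\nu'),\mathcal R_{g,\lambda}\big)^2\Big)\,.
\]
\item[(ii)] Every point of $\mathcal R_{g,\lambda}$ is within distance $C\sqrt s$ of such a pair $(\nu,\nu')$ with $|\la ge_\nu,e_{\nu'}\ra|\geq c\,s^{-N/2}$, where $N=\dim_\C X_\lambda$.
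\end{enumerate}
\end{theorem}

In particular, if $g\Lambda_v\cap\Lambda_w=\emptyset$, the matrix elements are $O(e^{-cp})$ however $(\nu,\nu')/p$ tends to $(v,w)$. Together with (ii), this characterizes in terms of representations the pairs of fibres that $g$ separates, a problem raised in \cite{Ioo24}. The Gaussian rate in (i) is attained by the binomial distribution for $n=2$, and the exponent $N/2$ in (ii) is optimal by Theorem \ref{mainth}.

Two questions remain open. First, when the distance from $\nu$ to the face of its limit is unbounded but $o(p)$, we only have the estimates of Theorem \ref{unifth}. Second, we do not identify the leading exponent in \eqref{allfla}. The whole expansion can vanish although the fibres meet, as the Legendre values $P_{2p+1}(0)=0$ show. We do not know whether this can happen when $a=a'=0$.

The proof in \cite{Ioo24} for regular weights uses the description by Charles \cite{Cha10} of joint eigenvectors of commuting Toeplitz operators, which requires a regular fibre. We instead quantize the correspondence between two consecutive orbits of the chain. This correspondence is homogeneous, however singular the pattern. By Schur's lemma, its isotropic state, in the sense of \cite{BPU95,Ioo22}, is exactly a multiple of the branching operator. Combining multiplicity one with stationary phase for coherent states goes back to the work of Roberts on $6j$-symbols \cite{Rob99}, and an exact identity of this kind for toric manifolds is in \cite[\S\,7]{BGU10}. A different link between holomorphic sections and the interior fibres, through a degeneration of the complex structure, is due to Hamilton and Konno \cite{HK14}.

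Sections \ref{cohsec} and \ref{geomsec} collect the required facts on coherent states and on the fibres. Theorem \ref{mainth} is proved in Section \ref{facesec}. In Section \ref{acrosssec}, a second integral formula gives Theorems \ref{cleanth} and \ref{allth}. For the latter, we use a generating function as Duistermaat and van der Kallen \cite{DK98} did for constant terms, and Garoufalidis and van der Veen \cite{GV13} for spin networks. Section \ref{unifsec} proves Theorem \ref{unifth}; its second moment estimate is modelled on that of O'Donnell and Wright \cite{OW16} for spectrum estimation.

\section{Geometric quantization of coadjoint orbits}\label{cohsec}

In this Section, we fix our conventions and recall two standard tools. Hermitian products are linear in the first variable, $\|A\|$ is the Hilbert-Schmidt norm of a matrix, and compact groups carry their Haar probability measure.

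\subsection{Coherent states}

Write $u.A=uAu^{-1}$ for $u\in U(k)$, and $\xi.A=[\xi,A]$ for $\xi\in\mathfrak u(k)$. For a non-increasing $\lambda\in\R^k$, let $D_\lambda=\diag(\lambda)$, with stabilizer $G_\lambda$ and orbit $X_\lambda$. We call $u$ a \emph{frame} at $u.D_\lambda$. The entries $\xi_{ij}$ with $\lambda_j>\lambda_i$ are complex coordinates on $T_{D_\lambda}X_\lambda$, and
\[
H(\xi.D_\lambda,\eta.D_\lambda)=\frac1\pi\sum_{i>j}(\lambda_j-\lambda_i)\,\xi_{ij}\overline{\eta_{ij}}
\]
extends to an invariant Hermitian metric on $X_\lambda$. Its imaginary part is
\begin{equation}\label{omega}
\om_A(\xi.A,\eta.A)=\frac1{2\pi\ii}\Tr(A[\xi,\eta])\,,
\end{equation}
and its Riemannian volume is the Liouville volume. For tangent vectors $x,y$ at the same point, set
\[
q(x,y)=\tfrac12|x|^2+\tfrac12|y|^2-H(x,y)=\tfrac12|x-y|^2-\ii\,\om(x,y)\,.
\]

Let $\Delta_j(u)$ be the upper left $j\times j$ minor of $u$. For $a\in\R^k$, with $a_{k+1}=0$, set
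\[
\Delta^a(u)=\prod_{j=1}^k\Delta_j(u)^{a_j-a_{j+1}}\,.
\]
Non-integral powers are defined by choosing logarithms of the minors involved; the modulus does not depend on this choice.

Let $\epsilon_1,\dots,\epsilon_k$ be the standard basis of $\C^k$. For integral $\lambda$, we realize $V(\lambda)$ as the span of the orbit of
\begin{equation}\label{psi}
\psi_\lambda=\bigotimes_{j=1}^k(\epsilon_1\wedge\dots\wedge\epsilon_j)^{\otimes(\lambda_j-\lambda_{j+1})}\,,
\end{equation}
the last factor being a possibly negative power of the determinant. The vectors $u\psi_\lambda$ are the \emph{coherent states}. They satisfy $\la u\psi_\lambda,u'\psi_\lambda\ra=\Delta^\lambda(u'^{-1}u)$, and Schur orthogonality gives
\begin{equation}\label{schur}
\phi=\dim V(\lambda)\int_{U(k)}\la\phi,u\psi_\lambda\ra\,u\psi_\lambda\,du\qquad(\phi\in V(\lambda))\,.
\end{equation}
If $\psi=u\psi_\lambda$ and $A=u.D_\lambda$, then for $\xi,\eta\in\mathfrak u(k)$,
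\begin{equation}\label{perp}
\xi\psi=\Tr(A\xi)\,\psi+(\xi\psi)^\perp\,,\qquad\la(\xi\psi)^\perp,(\eta\psi)^\perp\ra=\pi H(\xi.A,\eta.A)\,,
\end{equation}
where $(\xi\psi)^\perp$ is orthogonal to $\psi$ and is complex linear in $\xi.A$.

\begin{prop}\label{cohprop}
Let $\lambda\in\R^k$ be non-increasing, and let $u,u'$ be frames at $A,A'\in X_\lambda$.
\begin{enumerate}
\item[(a)] If $s\geq\lambda_1-\lambda_k$ is positive, then $|\Delta^\lambda(u'^{-1}u)|\leq e^{-\|A-A'\|^2/4s}$, with equality if $A=A'$.
\item[(b)] If $A=A'$, then up to terms of third order in $\xi,\eta\in\mathfrak u(k)$,
\[
\log\Delta^\lambda\big((e^\eta u')^{-1}e^\xi u\big)=\log\Delta^\lambda(u'^{-1}u)+\Tr(A(\xi-\eta))-\pi q(\xi.A,\eta.A)\,.
\]
\item[(c)] An element $h\in G_\lambda$ acts on $T_{D_\lambda}X_\lambda$ with complex determinant $\Delta^{-2\rho(\lambda)}(h)$, where $\rho(\lambda)$ is defined by \eqref{rho} for the single row $\lambda$.
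\end{enumerate}
\end{prop}

\begin{proof}
Let $P_j,P'_j$ be the projectors on the spans of the first $j$ columns of $u,u'$, and let $\theta_i$ be the principal angles between these spans. Then
\[
|\Delta_j(u'^{-1}u)|^2=\prod_i\cos^2\theta_i\leq e^{-\sum_i\sin^2\theta_i}=e^{-\|P_j-P'_j\|^2/2}\,.
\]
As $A-A'=\sum_{j<k}(\lambda_j-\lambda_{j+1})(P_j-P'_j)$, the Cauchy-Schwarz inequality gives (a). For integral $\lambda$, (b) is the Taylor expansion of $\log\la e^\xi u\psi_\lambda,e^\eta u'\psi_\lambda\ra$, computed from \eqref{perp}. The general case follows by linearity in $\lambda$. Finally, $T_{D_\lambda}X_\lambda$ is the sum over $t>t'$ of the spaces of linear maps from the $t$-eigenspace of $D_\lambda$ to its $t'$-eigenspace, which gives (c).
\end{proof}

\subsection{Laplace integrals}

The following is \cite[Th.\,7.7.5]{Hor83}, applied in the fibres of a tubular neighbourhood.

\begin{prop}\label{laplace}
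Let $Y$ be a compact submanifold of codimension $m$ in a manifold with a smooth density $dy$. Let $\varphi$ be a smooth complex function near $Y$, with $\varphi=0$ and $d\varphi=0$ on $Y$, and $\Re\varphi\geq c\dist(\cdot,Y)^2$ for some $c>0$. Write $\pi Q$ for its quadratic Taylor term at a point of $Y$. For every smooth $\alpha$ supported near $Y$, there is an expansion
\[
\int e^{-p\varphi}\alpha\,dy\sim p^{-\frac m2}\sum_{j\geq0}c_j\,p^{-j}\,,\qquad c_0=\int_Y\alpha\,\varpi_Y\,.
\]
The complex density $\varpi_Y$ is given by
\begin{equation}\label{varpi}
\varpi_Y(\zeta)=dy(\zeta,\bb)\,\det{}^{-\frac12}\big(Q(\bb_i,\bb_j)\big)_{i,j}\,,
\end{equation}
where $\bb$ completes the basis $\zeta$ of $TY$, and the square root is continued from real positive matrices to matrices with positive definite real part. The expansion is uniform in compact smooth families and for $\alpha$ bounded in $C^\infty$.
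\end{prop}

If $\alpha$ vanishes to order $\ell$ along $Y$, the integral is $O(p^{-(m+\ell)/2})$, as one sees by taking absolute values.

\section{Gelfand-Zetlin systems}\label{geomsec}

In this Section, we describe the fibres in the form needed later. The geometry is known \cite{GS83,CKO20,BMZ18}, and we include the short proofs. Fix a pattern $v$. Write $X_k,D_k,G_k$ for the objects attached to the row $v^{(k)}$, set $N_k=\dim_\C X_k$, and let $m_k(t)$ be the multiplicity of $t\in\R$ in $v^{(k)}$. The linear span of the face of $v$ consists of the arrays satisfying the equalities that $v$ satisfies in \eqref{interlace}.

\subsection{Branching correspondences}

Let $r$ be the operation of deleting the last row and column of a matrix, and set
\[
C_k=\{B\in X_k~|~r(B)\in X_{k-1}\}\qquad(2\leq k\leq n)\,.
\]

\begin{prop}\label{Ckprop}
The set $C_k$ is a single $U(k-1)$-orbit. The map $r:C_k\to X_{k-1}$ is a fibration by products of odd-dimensional spheres, and $r^*\om=\om|_{C_k}$. Moreover,
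\begin{equation}\label{dimC}
\dim C_k=N_k+N_{k-1}-\sum_{t\,:\,m_k(t)=m_{k-1}(t)}m_k(t)\,.
\end{equation}
There is $u_k\in U(k)$, locally smooth in $v$ within its face, such that $r(u_k.D_k)=D_{k-1}$ and the stabilizer $S_k\subset U(k-1)$ of $u_k.D_k$ depends only on the face. For $a$ in the span of the face,
\begin{equation}\label{char}
\Delta^{a^{(k)}}(u_k^{-1}hu_k)=\Delta^{a^{(k-1)}}(h)\qquad(h\in S_k)\,,
\end{equation}
the logarithms being continued from $h=1$ along a path in $S_k$.
\end{prop}

\begin{proof}
Let $B=\left(\begin{smallmatrix}D_{k-1}&y\\y^*&b\end{smallmatrix}\right)$, and let $y_t$ be the component of $y$ in the $t$-eigenspace $W_t$ of $D_{k-1}$. Dividing characteristic polynomials, we see that $B\in X_k$ if and only if
\[
x-b-\sum_t\frac{|y_t|^2}{x-t}=\prod_t(x-t)^{m_k(t)-m_{k-1}(t)}\,.
\]
By \eqref{interlace}, we have $|m_k(t)-m_{k-1}(t)|\leq1$, and the right-hand side has simple poles with negative residues. The equation therefore prescribes $b$ and each $|y_t|$, with $y_t\neq0$ exactly when $m_k(t)<m_{k-1}(t)$. Its solutions form a product of spheres, on which $G_{k-1}=\prod_tU(W_t)$ acts transitively. The identity $r^*\om=\om|_{C_k}$ follows from \eqref{omega}.

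Take each $y_t$ to be a non-negative multiple of the first basis vector of $W_t$, and let $u_k$ be a frame at the resulting matrix $B$. It can be chosen locally smooth along the face, since multiplicities are constant there. Then $S_k=\prod_tU(W'_t)$, where $W'_t=W_t\cap y_t^\perp$ has dimension $\min(m_k(t),m_{k-1}(t))$. This gives \eqref{dimC}, using $2N_k=k^2-\sum_tm_k(t)^2$ and $\sum_tm_k(t)=k$.

The space $W'_t$ lies in the $t$-eigenspace of both $B$ and $D_{k-1}$. Both sides of \eqref{char} are thus equal to $\prod_t\det(h|_{W'_t})^{a(t)}$, where $a(t)$ is the common value of $a$ at the places where $v^{(k)}$ or $v^{(k-1)}$ equals $t$.
\end{proof}

We give $C_k$ the metric $|b|^2+|r(b)|^2$, for $b\in TC_k$, and write $\Vol C_k$ for its volume.

\subsection{The fibres}\label{fibresec}

Set $Z_v=C_2\times\dots\times C_n$, and let $B_1$ be the unique point of $X_1$. The map $A\mapsto(A_2,\dots,A_n)$ identifies $\Lambda_v$ with the subset of $Z_v$ defined by $B_k=r(B_{k+1})$ for $k<n$. Since $r$ is a submersion, $\Lambda_v$ is a tower of bundles of products of spheres, and there is an exact sequence
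\begin{equation}\label{exact}
0\to T\Lambda_v\to TZ_v\to\bigoplus_{k<n}TX_k\to0\,,
\end{equation}
whose last map is $(b_k)_k\mapsto(b_k-r(b_{k+1}))_k$. We define $\sigma_v$ as the quotient, through \eqref{exact}, of the invariant probability densities of $Z_v$ and $\prod_{k<n}X_k$. Equivalently, it is the iterated product of the uniform probability densities on the spheres.

If $v$ is in the relative interior of its polytope, each non-constant component $M_j$ of $M$ contributes one circle to the tower. By \eqref{omega}, its Hamiltonian flow is conjugation by $e^{2\pi\ii\,\tau P}$, where $P$ is the corresponding spectral projector of $A_k$. This flow fixes $A_k$ and turns the circle once in unit time. The Hamiltonian vector fields of the $M_j$ therefore form a basis of $\sigma_v$-volume $1$, which gives the Poisson bracket form of \eqref{muY} stated in the Introduction.

\begin{prop}\label{fibreprop}
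The fibre $\Lambda_v$ is isotropic, of dimension $\sum_{k=2}^n(\dim C_k-2N_{k-1})$. It is Lagrangian if and only if no number has the same non-zero multiplicity in two consecutive rows of $v$. In that case, $\dim C_k=N_k+N_{k-1}$ for all $k$, and $\rho(v)$ lies in the span of the face of $v$.
\end{prop}

\begin{proof}
Isotropy follows by iterating $r^*\om=\om|_{C_k}$ down to the point $X_1$. The statements on dimensions follow from \eqref{exact} and \eqref{dimC}. Suppose that $t$ occurs in rows $k-1$ and $k$. From the first of these rows to the second, the number of entries larger than $t$ increases by $i_+\in\{0,1\}$, and the number of smaller entries by $i_-\in\{0,1\}$. If $\Lambda_v$ is Lagrangian, then $1-i_+-i_-=m_k(t)-m_{k-1}(t)\neq0$. Hence $i_+=i_-$, and \eqref{rho} takes the same value at $t$ in both rows.
\end{proof}

\section{Quantization along a face}\label{facesec}

In this Section, the integral patterns $\nu,\nu'$ lie in the faces of $v,w$, and $a=\nu-pv$, $a'=\nu'-pw$ are bounded. Objects attached to $w$ or $\nu'$ carry a prime. All coefficients of expansions are bounded functions of $(a,a')$.

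\subsection{Gelfand-Zetlin vectors}

Write $\psi_k=\psi_{\nu^{(k)}}$ and $d_k=\dim V(\nu^{(k)})$. Define $T_k:V(\nu^{(k-1)})\to V(\nu^{(k)})$ by
\begin{equation}\label{Tk}
T_k\phi=\int_{U(k-1)}\la\phi,h\psi_{k-1}\ra\,hu_k\psi_k\,dh\,.
\end{equation}

\begin{prop}\label{vecprop}
For large $p$, we may take $e_\nu=\beta_\nu\,T_n\cdots T_2\psi_1$, where $\beta_\nu>0$ has an expansion
\[
\beta_\nu\sim\gamma_v\,p^{\sum_{k=2}^n(\frac12N_{k-1}+\frac14\dim C_k)}\,(1+c_1p^{-1}+\cdots)\,,
\]
with $\gamma_v^2=\prod_{k=2}^n2^{-\frac12\dim C_k}\Vol C_k\,\Vol X_{k-1}$.
\end{prop}

\begin{proof}
The operator $T_k$ is $U(k-1)$-equivariant. Hence $T_k=t_k\iota_k$, where $t_k\geq0$ and $\iota_k$ is an equivariant isometric embedding. The vector $\iota_n\cdots\iota_2\psi_1$ is a unit vector in the line labelled by $\nu$, so it suffices to estimate the $t_k$.

Now $T_k$ is the orthogonal projection of the operator $\phi\mapsto\la\phi,\psi_{k-1}\ra u_k\psi_k$ on the space of equivariant operators. Its squared Hilbert-Schmidt norm is therefore
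\begin{equation}\label{HS}
t_k^2\,d_{k-1}=\la T_k\psi_{k-1},u_k\psi_k\ra=\int_{U(k-1)}\Delta^{\nu^{(k)}}(u_k^{-1}hu_k)\,\overline{\Delta^{\nu^{(k-1)}}(h)}\,dh\,.
\end{equation}
By \eqref{char}, the integrand descends to $C_k=U(k-1)/S_k$. By Proposition \ref{cohprop}\,(a), it is exponentially small away from the base point. Near that point, it is the $p$-th power of the same expression for $v$, times the same expression for $a$. By Proposition \ref{cohprop}\,(b), the logarithm of the expression for $v$ has no linear term, since $r(u_k.D_k)=D_{k-1}$, and its quadratic term is $-\frac\pi2(|b|^2+|r(b)|^2)$. Proposition \ref{laplace} thus expands \eqref{HS}, with leading term $(2/p)^{\frac12\dim C_k}/\Vol C_k$. In the same way, $d_{k-1}^{-1}=\int|\Delta^{\nu^{(k-1)}}(h)|^2dh$ has an expansion with leading term $p^{-N_{k-1}}/\Vol X_{k-1}$. The result follows with $\beta_\nu=\prod_kt_k^{-1}$.
\end{proof}

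\subsection{Matrix elements}\label{matsec}

Let $h_k,h'_k\in U(k)$ for $1\leq k<n$, and set $h_0=h'_0=u_1=u'_1=1$. For arrays $a,a'$ in the spans of the two faces and with the same top row, define
\begin{multline}\label{f}
f^{a,a'}=\prod_{k<n}\Delta^{a^{(k)}}\big(h_k^{-1}h_{k-1}u_k\big)\cdot\Delta^{a^{(n)}}\big((h'_{n-1}u'_n)^{-1}gh_{n-1}u_n\big)\\
\cdot\prod_{k<n}\Delta^{a'^{(k)}}\big((h'_{k-1}u'_k)^{-1}h'_k\big)\,.
\end{multline}
By \eqref{char}, the function $f^{\nu,\nu'}$ and the form $d\log f^{v,w}$ descend to $\mathbf Z=Z_v\times Z_w$, through $B_k=h_{k-1}u_k.D_k$ and $B'_k=h'_{k-1}u'_k.D'_k$. Substituting \eqref{Tk} in Proposition \ref{vecprop} gives the exact formula
\begin{equation}\label{exactfla}
\la ge_\nu,e_{\nu'}\ra=\beta_\nu\beta_{\nu'}\int_{\mathbf Z}f^{\nu,\nu'}\,,
\end{equation}
where $\mathbf Z$ carries its invariant probability density.

Set $\mathbf X=\prod_{k<n}X_k\times X\times\prod_{k<n}X'_k$, and define $L,R:\mathbf Z\to\mathbf X$ by
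\begin{align*}
L&=\big((B_k)_{k<n},\ g.B_n,\ (r(B'_{k+1}))_{k<n}\big)\,,\\
R&=\big((r(B_{k+1}))_{k<n},\ B'_n,\ (B'_k)_{k<n}\big)\,.
\end{align*}
Each factor of \eqref{f} is evaluated at an element $\mathbf r^{-1}\mathbf l$, where $\mathbf l$ and $\mathbf r$ are frames at the corresponding components of $L$ and $R$. The set $\{L=R\}$ is identified with $g\Lambda_v\cap\Lambda_w$. At a point of this set, write $\mathbf E=T\mathbf Z$ and $\mathbf W=T\mathbf X$, keep the letters $L,R$ for the differentials, and set
\begin{equation}\label{Q}
\delta=L-R:\mathbf E\to\mathbf W\,,\qquad Q(\bb)=q(L\bb,R\bb)\,.
\end{equation}
By \eqref{exact}, the kernel of $\delta$ is $T(g\Lambda_v)\cap T\Lambda_w$.

\begin{prop}\label{faceprop}
If the intersection is clean, then \eqref{cleanfla} holds with only even $j$, and
\begin{equation}\label{b0}
b_{Y,0}=\gamma_v\gamma_w\int_Yf^{a,a'}\,\varpi_Y\,.
\end{equation}
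Here $\varpi_Y$ is defined by \eqref{varpi} and \eqref{Q}, and the logarithms in $f^{a,a'}$ are those fixed in the proof. If the intersection is transverse, the expansion is locally uniform in $(g,v,w)$ within the given faces.
\end{prop}

\begin{proof}
Proposition \ref{cohprop}\,(a) gives $|f^{v,w}|\leq e^{-c\|L-R\|^2}$, with equality on $\{L=R\}$. As minors have modulus at most $1$, we also have $|f^{\nu,\nu'}|\leq|f^{v,w}|^{p/2}$ for large $p$. The integral \eqref{exactfla} thus localizes near $\{L=R\}$, up to an exponentially small error. Cleanness means that $TY=\ker\delta$, so that $\|L-R\|\geq c\dist(\cdot,Y)$ near each $Y$.

At a point of $Y$, replace $h_k,h'_k$ by $e^{\xi_k}h_k,e^{\xi'_k}h'_k$, with $\xi_0=\xi'_0=0$. By Proposition \ref{cohprop}\,(b), the linear term of $\log f^{v,w}$ is
\begin{equation}\label{linear}
\sum_{k<n}\Tr\big(B_k(\xi_{k-1}-\xi_k)\big)+\Tr(B_n\xi_{n-1})-\Tr(B'_n\xi'_{n-1})+\sum_{k<n}\Tr\big(B'_k(\xi'_k-\xi'_{k-1})\big)\,.
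\end{equation}
It vanishes, because $B_k=r(B_{k+1})$ and $B'_k=r(B'_{k+1})$. The quadratic term is $-\pi Q$. On a tubular neighbourhood of $Y$, the closed form $-d\log f^{v,w}$ thus has a primitive $\varphi$ satisfying the hypotheses of Proposition \ref{laplace}.

Fix logarithms of the minors over a point $x\in Y$. Near $Y$, we have
\[
f^{\nu,\nu'}=f^{v,w}(x)^p\,e^{-p\varphi}\,f^{a,a'}\,.
\]
This identity shows that the continuation of $f^{a,a'}$ is single-valued there. It is bounded in $C^\infty$, since the minors that it involves have modulus $1$ on $Y$.

Next, we compare $f^{v,w}$ at $x_0$ and at the endpoint $x\in Y$ of the paths defining $\eta_Y$. The form $\vartheta=\Tr(D_nu^{-1}du)$ on $U(n)$ satisfies $d\vartheta=-2\pi\ii\,\om$, where $\om$ is pulled back from $X$. Lift the two paths, both oriented from $x_0$ to $x$, to paths $h_k(t)$ and $h'_k(t)$ starting at fixed lifts of $x_0$. Set $\ell=gh_{n-1}u_n$ and $\ell'=h'_{n-1}u'_n$, and continue the logarithms in the two products of \eqref{f} along these paths. By the telescoping in \eqref{linear}, the logarithm of the first product changes by $-\int_\ell\vartheta$, and that of the last by $\int_{\ell'}\vartheta$.

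At each end, a path from $\ell'$ to $\ell$ in the fibre of $U(n)\to X$ fixes the logarithms in the middle factor, and the logarithm of this factor is then the integral of $\vartheta$ along that path. Fix the path over $x_0$. Choose the one over $x$ so that the resulting loop bounds a lift of the disk, which is possible because the bundle is trivial over the disk. Stokes' theorem then gives
\begin{equation}\label{area}
\log f^{v,w}(x)-\log f^{v,w}(x_0)=2\pi\ii\,\eta_Y\,.
\end{equation}

We now apply Propositions \ref{laplace} and \ref{vecprop}, and absorb $f^{v,w}(x_0)^p$ in $z$. The pattern $v$ contributes the power
\[
\sum_{k=2}^n\Big(\tfrac12N_{k-1}+\tfrac14\dim C_k-\tfrac12\dim C_k\Big)=-\tfrac14\dim\Lambda_v
\]
of $p$, and similarly for $w$. There remains a factor $p^{\frac12\dim Y}$. This proves \eqref{cleanfla} and \eqref{b0}.

Finally, by Proposition \ref{Ckprop}, the manifold $\mathbf Z$ depends only on the faces, and the data depend smoothly on $(g,v,w)$. Transverse intersection points persist and move smoothly, so that all the estimates are locally uniform in that case.
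\end{proof}

\subsection{Proof of Theorem \ref{mainth}}

By Proposition \ref{fibreprop}, the patterns $\nu,\nu'$ lie in the faces of $v,w$ for large $p$. Proposition \ref{faceprop} thus applies with $a=-\rho(v)$ and $a'=-\rho(w)$, and it remains to compute \eqref{b0}. By Proposition \ref{fibreprop} again, $\mathbf E$ and $\mathbf W$ have the same real dimension, which we denote by $2m$. Set $l=\dim Y$.

We first factor the quadratic form $Q$. Since $r^*\om=\om|_{C_k}$, we have $L^*\om=R^*\om$ on $\mathbf E$. Hence
\[
\Re H(L\bb,L\bb')+\Re H(R\bb,R\bb')=H(L\bb,L\bb')+H(R\bb',R\bb)\,,
\]
and polarizing \eqref{Q} gives
\begin{equation}\label{factor}
2Q(\bb,\bb')=\mathcal B(\bb,\delta\bb')\,,\qquad\text{where}\quad\mathcal B(\bb,y)=H(L\bb,y)-H(y,R\bb)\,.
\end{equation}

In unitary coordinates on $\mathbf W\simeq\C^m$, the pairing $\mathcal B$ is the dot product of the vectors $(L\bb,\overline{R\bb})$ and $(\overline y,-y)$ of $\C^{2m}$. In a real orthonormal basis, the map $y\mapsto(\overline y,-y)$ has determinant $\pm(2\ii)^m$. The map $\bb\mapsto(L\bb,\overline{R\bb})$ is block diagonal, with one square block $b\mapsto(b,\overline{r(b)})$ for each $C_k$, and a conjugate one for each $C'_k$. Each block is unitary in a real orthonormal basis, because $H(b,b')+\overline{H(r(b),r(b'))}$ is real and equal to the metric of $C_k$.

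To find the arguments of these determinants, first express $L\bb$ in the frames $\mathbf l$ and $R\bb$ in the frames $\mathbf r$. The block of $C_k$ is then the translate by $h_{k-1}$ of the block at the base point, so that its determinant is constant up to sign. The same holds for $C'_k$. Passing from the frames $\mathbf l$ to the frames $\mathbf r$ multiplies the total determinant by $f^{-2\rho(v),-2\rho(w)}=(f^{a,a'})^2$, by Proposition \ref{cohprop}\,(c). Hence, in any real bases of $\mathbf E$ and $\mathbf W$,
\begin{equation}\label{detB}
\det\mathcal B=\pm z_0\,2^m\,(f^{a,a'})^2\,\vol_{\mathbf E}\,\vol_{\mathbf W}\,.
\end{equation}
Here $\vol_{\mathbf E},\vol_{\mathbf W}$ are the Riemannian volumes of the bases, and the unit complex number $z_0$ depends continuously on $(v,w)$ and on nothing else.

Let $\zeta$ be a basis of $T_xY=\ker\delta$, completed by $\bb$ into a basis of $\mathbf E$. Choose $\zeta^*_1,\dots,\zeta^*_l\in T_xX\subset\mathbf W$ dual to $\zeta$ for $\om$. We have $\mathcal B(\zeta_i,y)=2\ii\,\om(L\zeta_i,y)$, and $\mathcal B(\zeta_i,\delta\bb_j)=2Q(\bb_j,\zeta_i)=0$ by \eqref{factor}. The matrix of $\mathcal B$ on $(\zeta,\bb)$ and $(\zeta^*,\delta\bb)$ is thus block triangular, with determinant $\ii^{\,l}\,2^{2m}\det(Q(\bb_i,\bb_j))$. In particular, $(\zeta^*,\delta\bb)$ is a basis of $\mathbf W$. Comparing with \eqref{detB}, we get
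\begin{equation}\label{detQ}
\det\big(Q(\bb_i,\bb_j)\big)=\pm z_0\,\ii^{\,-l}\,2^{-m}\,(f^{a,a'})^2\,\vol_{\mathbf E}(\zeta,\bb)\,\vol_{\mathbf W}(\zeta^*,\delta\bb)\,.
\end{equation}
It follows that
\[
f^{a,a'}\varpi_Y=z_0^{-1/2}\,e^{\frac\pi4\ii\,\kappa_Y}\,|\varpi_Y|\,,\qquad\kappa_Y\equiv l\ \text{ modulo }2\,.
\]
By continuity, $\kappa_Y$ is constant on $Y$ and in transverse families. We absorb $z_0^{-1/2}$ in $z$.

For the modulus, write $\mathbf X_0=\prod_{k<n}X_k\times X'_k$, so that $\gamma_v^2\gamma_w^2=2^{-m}\Vol\mathbf Z\,\Vol\mathbf X_0$. By \eqref{varpi} and \eqref{detQ},
\begin{equation}\label{modulus}
\big(\gamma_v\gamma_w|\varpi_Y(\zeta)|\big)^2=\frac{\vol_{\mathbf E}(\zeta,\bb)/\Vol\mathbf Z}{\vol_{\mathbf W}(\zeta^*,\delta\bb)/\Vol\mathbf X_0}\,.
\end{equation}
Take $\xi,\xi'$ as in \eqref{muY}, and identify $\Lambda_v$ with $g\Lambda_v$. Choose $\bb$ to consist of the vectors $(\zeta,0)$, $(\xi,0)$, $(0,\xi')$ tangent to $\Lambda_v\times\Lambda_w\subset\mathbf Z$, followed by lifts through $\delta$ of a basis of $T\mathbf X_0$ of volume $\Vol\mathbf X_0$. By the definition of $\sigma_v$ and $\sigma_w$, the numerator of \eqref{modulus} is $1$. The denominator is the Liouville volume of $(\zeta^*,\zeta,\xi,\xi')$ in $T_xX$, that is, the absolute value of the Pfaffian of $\om$ on this basis. Since both fibres are Lagrangian, it equals $|\det(\om(\xi_i,\xi'_j))|$. Hence $\gamma_v\gamma_w|\varpi_Y|=\mu_Y$, and \eqref{mainfla} follows.\qed

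\section{Quantization across faces}\label{acrosssec}

When $\nu$ is not in the face of $v$, the operator \eqref{Tk} may vanish. In this Section, we replace it by the kernel of the branching operator. We keep the notation $\psi_k,d_k,\iota_k$ for an arbitrary integral pattern $\nu$.

\subsection{Branching kernels}

For $y\in U(k)$, let $\widetilde\Delta_j(y)$ be the minor with rows $1,\dots,j$ and columns $1,\dots,j-1,k$. For an array $a$, set
\[
K_k^a(y)=\det(y)^{a^{(k)}_k}\prod_{j<k}\widetilde\Delta_j(y)^{a^{(k)}_j-a^{(k-1)}_j}\,\Delta_j(y)^{a^{(k-1)}_j-a^{(k)}_{j+1}}\,.
\]
The next formula is classical; see \cite{Zhe73}.

\begin{prop}\label{kerprop}
For a suitable phase of $\iota_k$, and all $u\in U(k)$ and $u'\in U(k-1)$,
\[
\la\iota_ku'\psi_{k-1},u\psi_k\ra=d_k^{-\frac12}\,\|K_k^\nu\|_{L^2}^{-1}\,K_k^\nu(u^{-1}u')\,.
\]
\end{prop}

\begin{proof}
In the tensor \eqref{psi} defining $\psi_k$, replace $\nu^{(k)}_j-\nu^{(k-1)}_j$ of the factors $\epsilon_1\wedge\dots\wedge\epsilon_j$ by $\epsilon_1\wedge\dots\wedge\epsilon_{j-1}\wedge\epsilon_k$, for each $j<k$. The resulting tensor $\chi$ is a highest weight vector of weight $\nu^{(k-1)}$ for $U(k-1)$. It satisfies $\la y\chi,\psi_k\ra=K_k^\nu(y)$, which is not identically zero. By multiplicity one, the projection of $\chi$ on $V(\nu^{(k)})$ is a non-zero multiple of $\iota_k\psi_{k-1}$. The constant is given by \eqref{schur}.
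\end{proof}

For a real pattern $v$, let $\Gamma_k=\{(B,r(B))~|~B\in C_k\}\subset X_k\times X_{k-1}$. Set $k_v=|K_k^v(u_k^{-1})|$, and let $s>0$ be an upper bound for $v^{(n)}_1-v^{(n)}_n$.

\begin{prop}\label{peakprop}
We have $k_v>0$. If $u,u'$ are frames at $B\in X_k$ and $B'\in X_{k-1}$, then
\begin{equation}\label{peak}
|K_k^v(u^{-1}u')|\leq k_v\exp\Big(-\frac1{4s}\dist\big((B,B'),\Gamma_k\big)^2\Big)\,,
\end{equation}
with equality on $\Gamma_k$. Over $\Gamma_k$, the linear term of $\log K_k^v((e^\xi u)^{-1}e^\eta u')$ is $\Tr(B'\eta)-\Tr(B\xi)$.
\end{prop}

\begin{proof}
Suppose first that $v$ is integral, and take $\nu=pv$ with $p\in\N$ large. Since $T_k=t_k\iota_k$, Proposition \ref{kerprop} and \eqref{HS} give $k_v>0$ and
\[
\big(|K_k^v(u^{-1}u')|/k_v\big)^p=\frac{|\la T_ku'\psi_{k-1},u\psi_k\ra|}{\la T_k\psi_{k-1},u_k\psi_k\ra}\,.
\]
The denominator is bounded below by a power of $p$. By \eqref{Tk} and Proposition \ref{cohprop}\,(a), the numerator is at most the $p$-th power of the exponential in \eqref{peak}. Taking $p$-th roots and letting $p\to+\infty$ proves \eqref{peak}. Equality holds on $\Gamma_k$, since this is a single $U(k-1)$-orbit and the left-hand side is an invariant function of $(B,B')$.

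By \eqref{perp} and Proposition \ref{kerprop}, the logarithmic derivative in $\xi$ is $-\Tr(B\xi)$ plus an antilinear function of $\xi.B$. At a maximum of the modulus, this function has zero real part, so it vanishes. The derivative in $\eta$ follows by $U(k-1)$-invariance.

These statements extend to rational $v$ by homogeneity, and to the whole face by continuity. In the limit, $k_v$ is still positive, because \eqref{peak} shows that it is the maximum of a non-zero function.
\end{proof}

\subsection{Proof of Theorem \ref{cleanth}}\label{cleansec}

The last assertion of the theorem is contained in Proposition \ref{faceprop}. For the general case, take $e_\nu=\iota_n\cdots\iota_2\psi_1$, and insert \eqref{schur} at each level. Proposition \ref{kerprop} gives
\begin{equation}\label{second}
\la ge_\nu,e_{\nu'}\ra=d_n\prod_{k<n}d_kd'_k\ \prod_{k=2}^n\frac{(d_kd'_k)^{-\frac12}}{\|K_k^\nu\|_{L^2}\|K_k^{\nu'}\|_{L^2}}\ \int_{\mathbf G}F^{\nu,\nu'}\,,
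\end{equation}
where
\[
F^{\nu,\nu'}=\prod_{k=2}^nK_k^\nu(y_k^{-1}y_{k-1})\,\overline{K_k^{\nu'}(y_k'^{-1}y'_{k-1})}\,,\qquad y_1=y'_1=1\,,\quad y'_n=gy_n\,.
\]
The integral is over the remaining $y_k,y'_k\in U(k)$. They range over a compact group $\mathbf G$, which fibres over $\mathbf X$ with connected fibres.

Let $F$ be the quotient of $F^{v,w}$ by the product of the constants $k_v,k_w$ of all levels. By \eqref{peak}, we have $|F|\leq1$, with equality exactly when every pair of consecutive points lies in the corresponding $\Gamma_k$ or $\Gamma'_k$. This is the preimage of $g\Lambda_v\cap\Lambda_w$. The linearizations of these conditions define $T(g\Lambda_v)\cap T\Lambda_w$. Hence cleanness and \eqref{peak} give $-\log|F|\geq c\dist(\cdot,\widehat Y)^2$ near the preimage $\widehat Y$ of each $Y$, which has codimension $\dim\mathbf X-\dim Y$.

The linear terms given by Proposition \ref{peakprop} cancel in pairs, so that $d\log F=0$ on $\widehat Y$. Along a lift of a path in $g\Lambda_v$, the logarithm of the product of the $K_k^v$ changes by $-\int\vartheta$, taken along $gy_n$. Along a lift of a path in $\Lambda_w$, that of the conjugate product changes by $\int\vartheta$, taken along $y'_n$. Choosing $gy_n$ and $y'_n$ on the boundary of a lift of the disk, we obtain \eqref{area} for $F$.

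We now write $K_k^\nu=(K_k^v)^pK_k^a$. As before, all the integrals in \eqref{second} localize near the maxima. The minors that occur in $K_k^v$ do not vanish over $\Gamma_k$, by Proposition \ref{peakprop}. The other minors occur in $K_k^a$ with bounded non-negative integer exponents. Thus $K_k^a$ is real analytic near the preimage of $\Gamma_k$. Let $\ell_k$ be its minimal order of vanishing along this preimage, which is finite and depends only on those integer exponents. Proposition \ref{laplace} gives
\begin{equation}\label{Knorm}
\|K_k^\nu\|^2_{L^2}\sim k_v^{2p}\,p^{-N_k-N_{k-1}+\frac12\dim C_k-\ell_k}\,(c_0+c_1p^{-1}+\cdots)\,.
\end{equation}
The coefficient $c_0$ is a Gaussian integral of the squared modulus of the first non-zero Taylor term of $K_k^a$. It is therefore positive, and bounded below for bounded $a$. By Weyl's dimension formula, $d_k$ is a polynomial of degree $N_k$ in $p$, whose coefficients depend on $a$ and whose leading coefficient is bounded below.

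Set $\ell=\sum_k(\ell_k+\ell'_k)$. The constants $k_v,k_w$ cancel in \eqref{second}. By Proposition \ref{fibreprop}, the remaining prefactor has an expansion starting with $p$ to the power
\[
\tfrac12\dim\mathbf X-\tfrac14(\dim\Lambda_v+\dim\Lambda_w)+\tfrac12\ell\,.
\]
The amplitude $F^{a,a'}$ vanishes to order at least $\ell$ along $\widehat Y$. By Proposition \ref{laplace}, the integral near $\widehat Y$ has an expansion and is $O(p^{-\frac12(\dim\mathbf X-\dim Y+\ell)})$. Multiplying the two expansions gives \eqref{cleanfla}.\qed

\subsection{Proof of Theorem \ref{allth}}

We use \eqref{second} again. The expansion \eqref{Knorm} does not involve $g$, so it suffices to study $I_p=\int_{\mathbf G}F^pF^{a,a'}$. The functions $F$ and $F^{a,a'}$ now extend to regular functions on the complexification $\mathbf G_\C$, and the Haar measure is the restriction of an algebraic form $\Omega$ of top degree. Consider
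\[
\Phi(t)=\sum_{p\geq0}I_p\,t^p=\int_{\mathbf G}\frac{F^{a,a'}\,\Omega}{1-tF}\qquad(|t|<1)\,.
\]

The following facts from Section \ref{cleansec} did not use cleanness: $|F|\leq1$, the set $\{|F|=1\}$ is the preimage of $g\Lambda_v\cap\Lambda_w$, and $dF=0$ on this set. As this set is real algebraic, it has finitely many components, and $F$ is constant on each. By \eqref{area}, after multiplying $F$ by a constant of modulus $1$, these values are the numbers $\zeta=e^{2\pi\ii\,\eta_Y}$. Hence $\Phi$ extends holomorphically across the unit circle, except possibly at the points $1/\zeta$.

On the other hand, $\Phi$ is a period of the algebraic family of smooth affine varieties $\{y\in\mathbf G_\C~|~tF(y)\neq1\}$. For any smooth algebraic family over a curve, proper or not, the Gauss-Manin connection over a Zariski open subset of the base has regular singularities and quasi-unipotent local monodromy \cite[II.7]{Del70}, \cite[\S\,14]{Kat70}. Thus $\Phi$ satisfies a Fuchsian equation with rational exponents. Near $1/\zeta$, it is a finite sum of terms
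\[
(1-\zeta t)^\beta\log^j(1-\zeta t)\,\Phi_{\beta,j}(t)\,,
\]
with $\beta\in\mathbb Q$ and $\Phi_{\beta,j}$ holomorphic.

Singularity analysis \cite[Ch.\,VI]{FS09} now gives an expansion of $I_p$, hence of \eqref{second}, in terms $\zeta^pp^{-\alpha}(\log p)^j$ with $\alpha\in\frac1q\Z$ bounded below. Matrix elements are bounded and the sequences $\zeta^p$ are orthogonal in the mean, so no negative $\alpha$ occurs in the expansion of \eqref{second}. Finally, an actual singularity of $\Phi$ at $1/\zeta$ contributes a non-zero term. If all coefficients vanish, the radius of convergence of $\Phi$ therefore exceeds $1$, and the matrix element decays exponentially.\qed

\section{Uniform estimates}\label{unifsec}

In this Section, the constants $C,c>0$ depend only on $n$, and $s=\lambda_1-\lambda_n\geq1$.

\subsection{Concentration}

For a unit vector $\phi\in V(\lambda)$, formula \eqref{schur} shows that
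\[
d\mathbb P_\phi=\dim V(\lambda)\,|\la\phi,u\psi_\lambda\ra|^2\,du
\]
is a probability measure on the manifold of complete flags. We regard $A=u.D_\lambda$ as a random variable.

\begin{prop}\label{husimi}
For every integral pattern $\nu$ with top row $\lambda$ and every $t\geq0$,
\[
\mathbb P_{e_\nu}\big(|M(A)-\nu|\geq t\big)\leq Ce^{-ct^2/s}\,.
\]
\end{prop}

\begin{proof}
Let $\xi$ be a Hermitian $k\times k$ matrix with $\|\xi\|\leq1$, let $|\tau|\leq1$, and set $b=e^{\tau\xi/2}$. Let $\mu$ be a highest weight of $U(k)$ with $\mu_1-\mu_k\leq s$. Expanding the logarithm of the norm of each factor of \eqref{psi} in $\tau$, with no error for the determinant, gives
\begin{equation}\label{hoeffding}
\|bu\psi_\mu\|^2\leq\exp\big(\tau\Tr((u.D_\mu)\xi)+C\tau^2s\big)\qquad(u\in U(k))\,.
\end{equation}

In $V(\lambda)$, we have $b^{-1}u\psi_\lambda=\|b^{-1}u\psi_\lambda\|\,u'\psi_\lambda$, where $u\mapsto u'$ is the action of $b^{-1}$ on complete flags. Its Jacobian is bounded below independently of $\lambda$. Making this change of variable in \eqref{schur}, then using \eqref{hoeffding} for $\lambda$ and $b^{-1}$, we get
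\[
\|b\phi\|^2\geq c\int\|b^{-1}u\psi_\lambda\|^{-2}\,d\mathbb P_\phi\geq c\,e^{-C\tau^2s}\int e^{\tau\Tr(A_k\xi)}\,d\mathbb P_\phi\,.
\]

Now take $\mu=\nu^{(k)}$, and let $\phi$ be a highest weight vector of the copy of $V(\mu)$ containing $e_\nu$. Bounding $\|b\phi\|^2$ by \eqref{hoeffding} gives
\[
\int e^{\tau\Tr((A_k-D_\mu)\xi)}\,d\mathbb P_\phi\leq Ce^{C\tau^2s}\,.
\]
Since $\|A_k-D_\mu\|\leq\sqrt n\,s$, only $t\leq\sqrt n\,s$ matters. Apply Markov's inequality with $\tau=\pm ct/s$, for $\xi$ in an orthonormal basis. This yields $\mathbb P_\phi(\|A_k-D_\mu\|\geq t)\leq Ce^{-ct^2/s}$. By the Hoffman-Wielandt inequality, the same bound holds for the event $|\spec A_k-\mu|\geq t$. This event is $U(k)$-invariant, so by Schur's lemma it has the same probability for all unit vectors of this copy of $V(\mu)$, including $e_\nu$. Summing over $k$ concludes the proof.
\end{proof}

\begin{prop}\label{moment}
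If $\psi$ is a coherent state at $A\in X_\lambda$, then
\[
\sum_\nu|\la\psi,e_\nu\ra|^2\,|\nu-M(A)|^2\leq n^3s\,.
\]
\end{prop}

\begin{proof}
Write $\mathbb E$ for the average over $\nu$ with weights $|\la\psi,e_\nu\ra|^2$, and let $E_{ij}$ be the elementary matrices. The Casimir operator $\sum_{i,j\leq k}E_{ji}E_{ij}$ acts on $V(\mu)$ by $|\mu|^2+\sum_{i<j}(\mu_i-\mu_j)\geq|\mu|^2$. Splitting $E_{ij}\psi$ as in \eqref{perp}, we get
\[
\mathbb E|\nu^{(k)}|^2\leq\sum_{i,j\leq k}\|E_{ij}\psi\|^2\leq\|A_k\|^2+\sum_{i,j\leq n}\|(E_{ij}\psi)^\perp\|^2=\|A_k\|^2+\sum_{i<j}(\lambda_i-\lambda_j)\,,
\]
where the last equality uses the Casimir operator of $U(n)$.

The largest eigenvalue of $A_k\in\mathfrak{gl}_k(\C)$ on $V(\mu)$ is the dot product $\mu\cdot\spec A_k$. Hence $\|A_k\|^2=\la A_k\psi,\psi\ra\leq\mathbb E(\nu^{(k)}\cdot\spec A_k)$. Expanding the square, we obtain $\mathbb E|\nu^{(k)}-\spec A_k|^2\leq n^2s$, and we sum over $k$.
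\end{proof}

\subsection{Proof of Theorem \ref{unifth}}

Let $t=\frac12\dist((\nu,\nu'),\mathcal R_{g,\lambda})$. For every $A\in X_\lambda$, the pair $(M(A),M(g.A))$ lies in $\mathcal R_{g,\lambda}$, so that $|M(A)-\nu|\geq t$ or $|M(g.A)-\nu'|\geq t$. Split the integral
\[
\la ge_\nu,e_{\nu'}\ra=\dim V(\lambda)\int_{U(n)}\la e_\nu,u\psi_\lambda\ra\,\la gu\psi_\lambda,e_{\nu'}\ra\,du
\]
accordingly. On each part, the Cauchy-Schwarz inequality and Proposition \ref{husimi} give the bound (i).

For (ii), let $(v,w)\in\mathcal R_{g,\lambda}$, and let $\psi$ be a coherent state at a point $A\in\Lambda_v$ with $g.A\in\Lambda_w$. Let $\Pi$ and $\Pi'$ be the projectors on the spans of the $e_\nu$ with $|\nu-v|\leq4\sqrt{n^3s}$ and $|\nu-w|\leq4\sqrt{n^3s}$, respectively. By Proposition \ref{moment},
\[
\|\psi-\Pi\psi\|\leq\tfrac14\,,\qquad\|g\psi-\Pi'g\psi\|\leq\tfrac14\,.
\]
Hence $\|\Pi'g\Pi\psi\|\geq\frac12$, and the Hilbert-Schmidt norm of $\Pi'g\Pi$ is at least $\frac12$.

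The entry $\nu^{(k)}_j$ lies between $\lambda_{j+n-k}$ and $\lambda_j$, so only $N$ entries of a pattern are not fixed by its top row. The ranks of $\Pi$ and $\Pi'$ are thus at most $Cs^{N/2}$. The matrix of $\Pi'g\Pi$ therefore has at most $C^2s^N$ non-zero entries, and one of them has modulus at least $c\,s^{-N/2}$.\qed

\end{document}
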